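\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}(n,d)}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\cg}{cong}
\DeclareMathOperator{\obl}{obl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Worst-Case Throughput of Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A communication network has to be built before its traffic is known. It is therefore judged by its performance on the worst demand in which each of its $n$ nodes sends and receives at most one unit. In every network of degree $d\ge3$, such a demand can force a load of $(\log_{d-1}n-O(1))/d$ on some link. Valiant's two-phase routing on the best expanders guarantees twice this value.

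In this paper we close the gap. For fixed $d$ we prove that, with probability $1-o(1)$, the worst-case load in a random $d$-regular graph equals
$$\frac{\log_{d-1}n+\Theta(\ln\ln n)}{d},$$
and the leading term remains correct for all $d=n^{o(1)}$. Thus random regular graphs have asymptotically the largest worst-case throughput among all networks of their size and degree. We also prove that on every network of degree $d=n^{o(1)}$ the factor two is unavoidable if the routes must be chosen without knowledge of the demand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multicommodity Flows and Worst-Case Throughput}

Let $G$ be a connected graph on $V=\{1,\dots,n\}$, and regard each edge as two opposite \emph{arcs}. A \emph{demand} is a non-negative $V\times V$ matrix $D$. It is \emph{admissible} if all its row and column sums are at most~1; this is known as the hose model. A \emph{routing} of $D$ assigns non-negative weights to walks so that the walks from $u$ to $v$ have total weight $D(u,v)$. The \emph{load} of an arc is the total weight that traverses it, and the \emph{congestion} is the largest load. We write $\cg(G,D)$ for the least congestion of a routing of $D$, and put
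$$\cg(G)=\max\{\cg(G,D): D\text{ admissible}\}.$$
The reciprocal of $\cg(G)$ is the \emph{worst-case throughput} of $G$. By Birkhoff's theorem and convexity, the maximum is attained at a permutation matrix. How small can $\cg(G)$ be if all degrees are at most $d$, and which graphs are optimal?

Set $L=\log_{d-1}n$. Since there are at most $dn$ arcs, we have the \emph{volume bound}
\begin{equation}\label{eq:volume}
d\cdot\cg(G,D)\ge\frac1n\sum_{u,v}D(u,v)\dist(u,v).
\end{equation}
For the uniform demand $D_0$, whose entries all equal $1/n$, the right-hand side is at least $L-6$ (see Section~\ref{sec:volume}). Conversely, following Valiant and Brebner~\cite{VB}, one can send all traffic through a uniformly random intermediate vertex. Each half of the journey is then dominated by $D_0$, so
\begin{equation}\label{eq:valiant}
\cg(G)\le 2\cg(G,D_0).
\end{equation}
On graphs with a nearly optimal spectral gap, the non-backtracking walk mixes in $(1+o(1))L$ steps, as shown by Lubetzky and Peres~\cite{LP}. This routes $D_0$ almost optimally, and places the best value of $d\cdot \cg(G)$ between $(1-o(1))L$ and $(2+o(1))L$. We know of no earlier bound that narrows this range for fixed $d$. The results for general expanders, such as~\cite{LR,SS,Xp}, do not identify the leading constant.

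Random regular graphs were proposed as data center networks by Singla et al.~\cite{Jelly}. Singla, Godfrey and Kolla~\cite{SGK} asked how far known designs are from optimal throughput. They found in experiments that, under uniform and random traffic, random graphs come within a few percent of the volume bound. For the worst case, Jyothi et al.~\cite{JSGK} recorded~\eqref{eq:valiant}. They introduced the \emph{longest matching}, that is, the permutation maximizing the right-hand side of~\eqref{eq:volume}, and asked whether it approaches the true worst case. On random graphs their experiments leave a gap of up to a factor $1.5$. Namyar et al.~\cite{Nam} proposed the volume bound of the longest matching as an estimate of the worst-case throughput, and gave experimental and conditional evidence for its accuracy. Networks modeled on random graphs have recently been deployed by Bernardi et al.~\cite{RNG}. Their throughput model treats a random permutation, which, as they note, need not be the worst one.

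\subsection{Our Contribution}

We determine the worst-case throughput of the uniformly random $d$-regular graph $\G$. Throughout, $dn$ is even, and \emph{whp.}\ means with probability $1-o(1)$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
For every fixed $d\ge3$, whp.
$$L+\log_{d-1}\ln n-O(1)\le d\cdot\cg(\G)\le L+32\log_{d-1}\ln n+O(1).$$
More generally, if $3\le d=n^{o(1)}$, then whp.\ $\cg(\G)=(1+o(1))L/d$.
\end{theorem}

The upper bound holds for all admissible demands at once, including those chosen after inspecting the graph. Hence no network with the same size and degree beats $\G$ by more than a factor $1+o(1)$. The longest matching has total length at least the average over all permutations, so its volume bound is at least $(L-6)/d$. The theorem therefore also shows that on $\G$ the longest matching is asymptotically a worst case, and that the estimate of~\cite{Nam} is asymptotically exact. We have not tried to optimize the constant~32.

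For fixed degree it is not necessary to split the traffic.

\begin{corollary}\label{cor:paths}
Let $d\ge3$ be fixed. Then whp.\ $\G$ has the following property. For every permutation $\pi$ of $V$ there are paths from $u$ to $\pi(u)$, one for each $u\in V$, such that every arc lies on at most $(1+O(1/\ln\ln n))L/d$ of them.
\end{corollary}

Theorem~\ref{thm:main} does not follow from eigenvalue bounds alone. In a Cayley graph, multiplication by a suitable group element moves every vertex by the diameter. Sardari~\cite{Sar} exhibited Ramanujan Cayley graphs of diameter at least $(4/3-o(1))L$. By~\eqref{eq:volume}, their worst-case congestion exceeds that of $\G$ by a factor of at least $4/3-o(1)$.

\subsubsection{Oblivious routing}

An \emph{oblivious routing} fixes, for each pair $(u,v)$, a probability distribution on the paths from $u$ to $v$, and splits $D(u,v)$ according to it whatever the demand is. Let $\obl(G)$ be the least congestion that an oblivious routing can guarantee for all admissible demands. Valiant's scheme is oblivious, so $\obl(G)\le2\cg(G,D_0)\le2\cg(G)$. Our second result shows that no choice of the network avoids this loss.

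\begin{theorem}\label{thm:obl}
Let $3\le d\le n$. Every connected graph $G$ with $n$ vertices and maximum degree at most $d$ satisfies
$$d\cdot\obl(G)\ge 2L-4\log_{d-1}L-54.$$
\end{theorem}

In particular, for $3\le d=n^{o(1)}$ the graph $\G$ is whp.\ asymptotically optimal for oblivious routing as well, and $\obl(\G)=(2+o(1))\cg(\G)$. Related factor-two bounds are known for load-balanced switches~\cite{Kes} and for periodically reconfigured networks~\cite{Amir}. As in~\cite{Amir}, our proof rests on linear programming duality. It uses the observation of Towles and Dally~\cite{TD} that the worst load of a given arc is the value of an assignment problem.

\subsection{An outline of the routing}

We join $u$ to $\pi(u)$ by walks of length $2r+1$, where $2r$ is slightly larger than $L$. Such a walk consists of a non-backtracking walk from $u$, another one from $\pi(u)$, and a middle edge that connects them. Suppose that the middle edge were drawn afresh for each walk. Then each of the $2r+1$ steps would place a load of exactly $1/d$ on every arc, which is what we want.

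The difficulty is that there are $n!$ permutations, and the graph has too little randomness for a direct union bound. We therefore cut $\pi$ into pieces of about $n/\ln^{10}n$ pairs. We also split the edges randomly into about $\ln^3n$ classes. For one piece and one class, we expose all edges outside the class and use the edges of the class only as middle edges. The piece and the class receive a share of the capacity of each arc, and we consider the largest flow that fits into these shares. A spectral estimate shows that its expected value is almost as large as possible. The value is also a Lipschitz function of the unexposed edges, and it is concentrated strongly enough for a union bound over all possible pieces. Adding up these flows serves all but a small part of the demand. In a final phase we route the rest using expansion.

Two of our devices also appear in the analysis of rumor spreading by Fountoulakis and Panagiotou~\cite{FP}. One is to apply a concentration inequality for random permutations to the unexposed part of a configuration. The other is to bound a variance over a random endpoint by means of the spectrum.

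\section{Inequalities for random bijections}

We need one tail bound and one variance bound. The first is a weighted form of Maurey's inequality~\cite{Mau}, and the second follows from a formula of Hoeffding~\cite{Hoe}.

\begin{lemma}\label{lem:bij}
Let $\sigma$ be a uniformly random bijection from $X$ to $Y$, where $|X|=|Y|\ge2$.
\begin{enumerate}
\item[(a)] Let $c:X\to[0,\infty)$. Suppose that, for all $x,x'\in X$, exchanging $\sigma(x)$ and $\sigma(x')$ changes $\Phi(\sigma)$ by at most $c(x)+c(x')$. Then for $t>0$
$$\prob(\Phi\le\ex\Phi-t)\le\exp\Big(-\frac{t^2}{2\sum_xc(x)^2}\Big).$$
\item[(b)] For all functions $\xi:X\times Y\to\mathbb R$ and $z:X\to\mathbb R$,
$$\Var\Big(\sum_x\xi(x,\sigma(x))\Big)\le\frac2{|X|}\sum_{x,y}(\xi(x,y)-z(x))^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), reveal the values $\sigma(x)$ in order of non-increasing $c(x)$. The completions belonging to two possible values of $\sigma(x)$ are matched by exchanging $\sigma(x)$ with the value at a later point. So the corresponding increment of the Doob martingale lies in an interval of length $2c(x)$, and the Azuma--Hoeffding inequality applies.

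By~\cite{Hoe}, the variance in (b) equals $(|X|-1)^{-1}\sum_{x,y}\tilde\xi(x,y)^2$. Here $\tilde\xi$ is the orthogonal projection of $\xi$ onto the matrices with zero row and column sums. The matrix $\xi(x,y)-z(x)$ has the same projection, and (b) follows.
\end{proof}

\section{Random regular graphs and non-backtracking walks}

By passing to subsequences, it suffices to prove Theorem~\ref{thm:main} in two cases: $d$ is fixed, or $d\to\infty$ and $d=n^{o(1)}$. Implied constants may depend on $d$ in the first case and are absolute in the second. We assume that $n$ is large and write
$$b=d-1,\qquad N=dn,\qquad \ell=\ln n.$$

\subsection{The configuration model}

Let $H=V\times\{1,\dots,d\}$ be the set of \emph{clones}, and let $\bar x\in V$ be the vertex of the clone $x$. A \emph{configuration} is an involution $\mu$ of $H$ without fixed points. It defines a $d$-regular multigraph, in which we identify the clone $x$ with the arc from $\bar x$ to $\overline{\mu x}$. If $\mu$ is uniformly random and conditioned to give a simple graph, then this graph is distributed as $\G$~\cite{Bol}. For $d=o(\sqrt n)$, the enumeration of McKay and Wormald~\cite{MW} gives
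\begin{equation}\label{eq:simple}
\prob(\mu\text{ is simple})=\exp(-O(d^2)).
\end{equation}

Let $\lambda$ be the norm of the adjacency matrix on the vectors orthogonal to $\mathbf1$. For fixed $d\ge 3$, Huang and Yau~\cite{HY} proved that $\G$ satisfies $\lambda\le2\sqrt b+n^{-\Omega(1)}$ whp. For $d=O(n^{2/3})$, Cook, Goldstein and Johnson~\cite{CGJ} proved that $\lambda=O(\sqrt d)$ whp. Put $\theta=1/\ell$ if $d$ is fixed, and let $\theta$ be a sufficiently large absolute constant if $d\to\infty$. We call a configuration \emph{good} if it is simple and
$$\lambda\le2\sqrt b\cosh\theta.$$
Conditioned on being simple, $\mu$ is then good whp.

\subsection{Rays}

Let $r$ be the least integer with $(be^{-2\theta})^r\ge\sqrt n\,\ell^{16}$. Then $r=O(\ell)$, and
\begin{equation}\label{eq:r}
2r=\begin{cases}L+32\log_b\ell+O(1),&\text{if $d$ is fixed},\\(1+o(1))L,&\text{if }d\to\infty.\end{cases}
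\end{equation}

A sequence of arcs $(h_1,\dots,h_t)$ is a \emph{non-backtracking walk} if $\bar h_{i+1}=\overline{\mu h_i}$ and $h_{i+1}\ne\mu h_i$ for all $i<t$. A \emph{ray} from $u$ is such a walk with $r+1$ arcs and $\bar h_1=u$. Its last arc $h_{r+1}$ is its \emph{tip}. There are $db^r$ rays from $u$, and $\prob_u$ denotes the uniform distribution on them. Each arc is the $i$th arc of exactly $b^r$ rays, so
\begin{equation}\label{eq:stationary}
\sum_{u\in V}\prob_u(h_i=a)=\frac1d\qquad(a\in H,\ 1\le i\le r+1).
\end{equation}
Let $P$ be the $V\times H$ matrix with $P(u,x)=\prob_u(h_{r+1}=x)$. Define $\rho>0$ by
\begin{equation}\label{eq:rho}
N\rho^2=\sqrt n\,\ell^{-13}.
\end{equation}

\begin{lemma}\label{lem:spec}
If $\mu$ is good, then the matrix with entries $P(u,x)-1/N$ has operator norm at most $\rho$. Moreover, for every $U\subseteq V$,
\begin{equation}\label{eq:l2}
\sum_{x\in H}\Big(\sum_{u\in U}P(u,x)\Big)^2\le\frac{|U|^2}N+\rho^2|U|.
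\end{equation}
\end{lemma}

\begin{proof}
Let $A_t(u,v)$ count the non-backtracking walks with $t$ arcs from $u$ to $v$. It is well known (see e.g.~\cite{ABLS}) that $A_t$ is obtained by substituting the adjacency matrix for $z$ in
$$b^{t/2}\Big(U_t\big(z/(2\sqrt b)\big)-b^{-1}U_{t-2}\big(z/(2\sqrt b)\big)\Big).$$
Here $U_t$ is the Chebyshev polynomial of the second kind, and we set $U_{-1}=U_{-2}=0$. Since $|U_t|\le(t+1)e^{t\theta}$ on $[-\cosh\theta,\cosh\theta]$, we have
\begin{equation}\label{eq:At}
\|A_tg\|\le2(t+1)e^{t\theta}b^{t/2}\|g\|\qquad\text{for all }g\perp\mathbf1.
\end{equation}
Let $C_t(u,x)$ count the non-backtracking walks from $u$ with $t+1$ arcs and last arc $x$. With $C_{-1}=0$ we have $C_t(u,x)=A_t(u,\bar x)-C_{t-1}(u,\mu x)$. Hence $\|C_r^Tg\|\le\sqrt d\sum_{t\le r}\|A_tg\|$. As $P=C_r/(db^r)$, for $g\perp\mathbf1$ we obtain
$$N\|P^Tg\|^2\le49(r+1)^2\,n\,(be^{-2\theta})^{-r}\|g\|^2\le N\rho^2\|g\|^2.$$
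By~\eqref{eq:stationary}, the matrix $(P(u,x)-1/N)$ has zero column sums, and the first claim follows. Its row sums vanish too, so~\eqref{eq:l2} follows from Pythagoras' theorem.
\end{proof}

\section{Construction of the Routing}

\subsection{The labeling phase}

Let $\kappa=2\lceil\ell^3\rceil$. Independently for each edge, give one of its clones a uniformly random label from $\{\pm1,\dots,\pm\kappa/2\}$, and give the other clone the opposite label. Let $X_k$ be the set of clones with label $k$, so that $\mu$ maps $X_k$ bijectively onto $X_{-k}$. Unless stated otherwise, in this section $\mu$ is conditioned to be simple.

A ray is \emph{$k$-clean} if its tip lies in $X_k$ and none of its first $r$ arcs lies in $X_k\cup X_{-k}$. Put
$$\alpha_k(u)=\prob_u(h_{r+1}\in X_k),\qquad\alpha^\circ_k(u)=\prob_u(\text{the ray is $k$-clean}),$$
and
$$\eps_k(u)=|\alpha_k(u)-1/\kappa|+\big(\alpha_k(u)-\alpha_k^\circ(u)\big).$$
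Finally, let $\eta=1/\ell$ if $d$ is fixed, and $\eta=1/\ell+1/d$ if $d\to\infty$.

\begin{lemma}\label{lem:labels}
Whp.\ $\mu$ is good, $|X_k|\ge2$ for all $k$, and $\sum_k\sum_u\eps_k(u)\le\eta n$.
\end{lemma}

\begin{proof}
Given $\mu$, the size $|X_k|$ is binomial with mean $N/\kappa$. So whp.\ all these sizes are at least~2, and $\ex\big||X_k|/N-1/\kappa\big|\le N^{-1/2}$. If $\mu$ is good, then Lemma~\ref{lem:spec} and the Cauchy--Schwarz inequality give
$$\sum_u\big|\alpha_k(u)-|X_k|/N\big|\le\sqrt n\,\rho\sqrt N\le n^{3/4}.$$
Thus, for good $\mu$, the expectation of $\sum_k\sum_u|\alpha_k(u)-1/\kappa|$ is $O(\kappa n^{3/4})$.

Next, take a random ray from a uniformly random vertex. Then $\frac1n\sum_k\sum_u(\alpha_k(u)-\alpha^\circ_k(u))$ is the probability that the label of its tip agrees up to sign with that of an earlier arc. Averaged over the labels, this is at most $2r/\kappa+\zeta$. Here $\zeta=\zeta(\mu)$ is the probability that the tip lies on an edge that the ray has already used.

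Suppose that $d$ is fixed, and expose an unconditioned configuration along the ray. Each of the first $r$ steps returns to a visited vertex with probability $O(r/n)$. If none does, then the tip lies on a new edge. Hence $\ex\zeta=O(\ell^2/n)$, and by~\eqref{eq:simple} this remains true after conditioning.

Suppose that $d\to\infty$ and $\mu$ is good. If the last edge is a repeated one, then for some $3\le t\le r+1$ the last $t$ arcs form a closed walk. These arcs form a uniformly random non-backtracking walk. By~\eqref{eq:At},
$$\zeta\le\sum_{t=3}^{r+1}\frac{\operatorname{tr}A_t}{Nb^{t-1}}\le\sum_{t=3}^{r+1}\Big(\frac1n+2(t+1)e^{t\theta}b^{-t/2}\Big)=O\Big(\frac\ell n+d^{-3/2}\Big).$$

In both cases the expectation of $\mathbf 1_{\{\mu\text{ good}\}}\sum_k\sum_u\eps_k(u)$ is $o(\eta n)$. Markov's inequality completes the proof.
\end{proof}

\subsection{Exposing the Middle Edges}

Let $J=\lceil\ell^{10}\rceil$, and fix a partition of $V$ into $J$ \emph{blocks} with sizes between $n/(2J)$ and $2n/J$. A \emph{task} is a triple $(k,U,\varphi)$, where $k$ is a label, $U$ is a block and $\varphi:U\to V$ is injective. We write $m=|U|$. For each arc $a$, the \emph{budgets} of the task are
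\begin{align*}
c_i(a)&=\sum_{u\in U}\prob_u(\text{the ray is $k$-clean and }h_i=a)&&(1\le i\le r+1),\\
c'_i(a)&=\sum_{v\in\varphi(U)}\prob_v(\text{the ray is $(-k)$-clean and }h_i=a)&&(1\le i\le r).
\end{align*}

A \emph{route} from $u\in U$ is a pair consisting of a $k$-clean ray $(h_1,\dots,h_{r+1})$ from $u$ and a $(-k)$-clean ray $(h'_1,\dots,h'_{r+1})$ from $\varphi(u)$. Given a bijection $\sigma:X_k\to X_{-k}$, the route is \emph{open} if $\sigma(h_{r+1})=h'_{r+1}$. A \emph{packing} assigns non-negative weights to the open routes so that, for all $i$ and $a$ in the above ranges,
\begin{itemize}
\item the routes with $h_i=a$ have total weight at most $c_i(a)$, and
\item the routes with $h_i'=a$ have total weight at most $c_i'(a)$.
\end{itemize}
Let $\Phi(\sigma)$ be the largest total weight of a packing. If $\sigma$ is the restriction $\mu|_{X_k}$, then an open route yields the walk
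\begin{equation}\label{eq:walk}
(h_1,\dots,h_{r+1},\mu h_r',\dots,\mu h_1')
\end{equation}
from $u$ to $\varphi(u)$.

Let $\F_k$ consist of $X_k$, $X_{-k}$ and the restriction of $\mu$ to the remaining clones. The clean rays, the budgets and the function $\Phi$ are all determined by $\F_k$. So is the mean $\ex_\sigma\Phi$ over a uniformly random bijection $\sigma$.

\begin{lemma}\label{lem:conc}
Whp.\ every task satisfies $\Phi(\mu|_{X_k})\ge\ex_\sigma\Phi-m/(\kappa\ell)$.
\end{lemma}

\begin{proof}
Fix a task, and let $\mu$ be unconditioned. Given $\F_k$, all bijections $X_k\to X_{-k}$ are equally likely to be $\mu|_{X_k}$. We may assume that $|X_k|\ge2$, since otherwise $\Phi$ is constant.

Exchanging $\sigma(x)$ and $\sigma(x')$ affects only the routes with $h_{r+1}\in\{x,x'\}$. In any packing these have total weight at most $c_{r+1}(x)+c_{r+1}(x')$, and deleting them leaves a packing for the new bijection. So Lemma~\ref{lem:bij}(a) applies with $c=c_{r+1}$. If $\mu$ is good, then~\eqref{eq:l2} and $N\rho^2\le m$ give
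$$\sum_xc_{r+1}(x)^2\le 2m^2/N.$$
Whether this inequality holds is determined by $\F_k$. Therefore the probability that $\mu$ is good and the task violates the assertion is at most
$$\exp\Big(-\frac N{4\kappa^2\ell^2}\Big)\le\exp(-\Omega(n/\ell^8)).$$
There are at most $\kappa Jn^{2n/J}=\exp(O(n/\ell^9))$ tasks. By~\eqref{eq:simple}, conditioning on simplicity costs a factor of at most $\exp(n^{o(1)})$. The lemma follows from the union bound, since a simple $\mu$ is good whp.
\end{proof}

\subsection{The Main Phase}

We now show that, on average, a task uses almost all of its budget. The next lemma concerns a fixed labeled configuration. Only the auxiliary bijection $\sigma$ is random, and $P$ and $\alpha_k$ always refer to the fixed configuration.

\begin{lemma}\label{lem:mean}
If $\mu$ is good and $|X_k|\ge2$, then every task $(k,U,\varphi)$ satisfies
$$\ex_\sigma\Phi\ge\frac m\kappa-\sum_{u\in U}\big(\eps_k(u)+\eps_{-k}(\varphi(u))\big)-2(2r+1)\kappa N\rho^2\sqrt m.$$
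\end{lemma}

\begin{proof}
Write $X=X_k$. For $u\in U$ put
$$w(u)=1/\max\{\alpha_k(u),\,\alpha_{-k}(\varphi(u)),\,1/\kappa\}\le\kappa,$$
and give each open route from $u$ the weight $|X|w(u)/(db^r)^2$. We estimate the total weight and the amount by which the budgets are exceeded.

A route is open with probability $1/|X|$. So, with $v=\varphi(u)$, the routes from $u$ have expected total weight $w(u)\alpha^\circ_k(u)\alpha^\circ_{-k}(v)$. Since $w(u)\alpha_k(u)\le1$ and $w(u)\alpha_{-k}(v)\le1$, this is at least
$$w(u)\alpha_k(u)\alpha_{-k}(v)-\big(\alpha_k(u)-\alpha_k^\circ(u)\big)-\big(\alpha_{-k}(v)-\alpha_{-k}^\circ(v)\big).$$
The first term equals either $\min\{\alpha_k(u),\alpha_{-k}(v)\}$ or $\kappa\alpha_k(u)\alpha_{-k}(v)$, the latter only when both factors are at most $1/\kappa$. In either case it is at least $1/\kappa-|\alpha_k(u)-1/\kappa|-|\alpha_{-k}(v)-1/\kappa|$. Hence the expected total weight of all open routes is at least
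\begin{equation}\label{eq:total}
\frac m\kappa-\sum_{u\in U}\big(\eps_k(u)+\eps_{-k}(\varphi(u))\big).
\end{equation}

Now fix $i\le r+1$, and for $a\in H$ let
$$P_a(u,x)=\prob_u(\text{the ray is $k$-clean},\ h_i=a,\ h_{r+1}=x).$$
If we drop the requirement that the second ray be clean, we see that the open routes with $h_i=a$ have total weight at most
$$Z_a=\sum_{x\in X}\xi_a(x,\sigma(x)),\quad\text{where}\quad\xi_a(x,y)=|X|\sum_{u\in U}w(u)P_a(u,x)P(\varphi(u),y).$$
The choice of $w$ ensures that
$$\ex_\sigma Z_a=\sum_{u\in U}w(u)\alpha_{-k}(\varphi(u))\sum_{x\in X}P_a(u,x)\le c_i(a).$$
Let $z_a(x)=\frac{|X|}N\sum_{u\in U}w(u)P_a(u,x)$. As $\varphi$ is injective, Lemma~\ref{lem:spec} gives
$$\sum_{y\in H}(\xi_a(x,y)-z_a(x))^2\le|X|^2\rho^2\kappa^2\sum_{u\in U}P_a(u,x)^2.$$
We have $\sum_aP_a(u,x)\le P(u,x)$, and $\sum_xP(u,x)^2\le1/N+\rho^2\le2\rho^2$ by~\eqref{eq:l2}. Using Lemma~\ref{lem:bij}(b) and $|X|\le N/2$, we infer that
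$$\sum_{a\in H}\Var Z_a\le2|X|\rho^2\kappa^2\sum_{u\in U}\sum_{x\in X}P(u,x)^2\le2N\kappa^2\rho^4m.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:excess}
\ex_\sigma\sum_{a\in H}(Z_a-c_i(a))_+\le\sum_{a\in H}\sqrt{\Var Z_a}\le2\kappa N\rho^2\sqrt m.
\end{equation}
Interchanging the two rays, and using $\sigma^{-1}$ and $\varphi^{-1}$, gives the same bound for the excess over the budgets $c_i'$, for each $i\le r$.

Finally, go through the budget constraints one at a time. Whenever one is violated, scale down the weights occurring in it until it holds with equality. The result is a packing, and the weight lost is at most the sum of the original excesses. The lemma follows from~\eqref{eq:total} and the $2r+1$ bounds~\eqref{eq:excess}.
\end{proof}

The packings of different tasks can be superimposed.

\begin{proposition}\label{prop:partial}
Whp.\ $\G$ has the following property. For every permutation $\pi$ of $V$ there are weights on the walks of length $2r+1$ from $u$ to $\pi(u)$, $u\in V$, such that
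\begin{itemize}
\item every arc has load at most $(2r+1)/d$;
\item for each $u$, the walks starting at $u$ have total weight at most $1$;
\item the total weight is at least $(1-O(\eta))n$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:labels} and~\ref{lem:conc}, and let $\pi$ be arbitrary. For each of the $\kappa J$ tasks $(k,U,\pi|_U)$, take an optimal packing for $\sigma=\mu|_{X_k}$, and put its weights on the walks~\eqref{eq:walk}.

A ray is $k$-clean for at most one $k$. The blocks $U$ partition $V$, and so do their images $\pi(U)$. Thus, by~\eqref{eq:stationary}, for fixed $i$ and $a$ the budgets $c_i(a)$ of these tasks sum to at most $1/d$, and so do the budgets $c_i'(a)$. Hence each of the $2r+1$ positions contributes at most $1/d$ to the load of any arc. This proves the first property. The second follows by considering the first position and the $d$ arcs leaving $u$.

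By Lemmas~\ref{lem:labels}--\ref{lem:mean}, the total weight is at least
$$n-2\eta n-\frac n\ell-\kappa J\cdot2(2r+1)\kappa N\rho^2\sqrt{2n/J}.$$
By~\eqref{eq:rho}, the last term is $O(\kappa^2\ell\sqrt J\,n\,\ell^{-13})=O(n/\ell)$.
\end{proof}

\subsection{The Final Phase}

The unserved demand is small in total, but it may be concentrated in one part of the graph. We therefore spread it out before applying Valiant's scheme.

\begin{lemma}\label{lem:rest}
Let $G$ be the graph of a good configuration, and let $D$ be an admissible demand whose entries sum to $s$. Then $d\cdot\cg(G,D)=O(1+sL/n)$.
\end{lemma}

\begin{proof}
There is a constant $\gamma>0$ such that $\lambda/d\le b^{-\gamma}$. In particular, $d-\lambda=\Omega(d)$. Let $t=\lceil(L+1)/\gamma\rceil$, so that $(\lambda/d)^t\le1/(2n)$. All $t$-step transition probabilities of the simple random walk are then at least $1/(2n)$. Sending two units from each vertex along this walk delivers at least $D_0$ and gives each arc load $2t/d$. By~\eqref{eq:valiant}, it follows that $\cg(G)=O(L/d)$.

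Let $s_u\le1$ be the row sums of $D$. For every $S\subseteq V$ we have
$$\sum_{u\in S}(s_u-s/n)\le\min\{|S|,n-|S|\}.$$
The number of arcs leaving $S$ is at least $(d-\lambda)|S|(n-|S|)/n$, which is at least $(d-\lambda)/2$ times this minimum. By the max-flow min-cut theorem, a single-commodity flow of congestion at most $2/(d-\lambda)$ moves the masses $s_u$ to the constant masses $s/n$. Decomposing it into paths gives probability distributions $\nu_u$ on $V$ such that $\sum_us_u\nu_u(w)=s/n$ for all $w$. It also gives a routing of the demand $(s_u\nu_u(w))_{u,w}$ with congestion $O(1/d)$. In the same way, with the arcs reversed, we obtain distributions $\nu'_v$ from the column sums of $D$.

Send the traffic from $u$ to $v$ first to a vertex $w$ with law $\nu_u$, then to an independent vertex $w'$ with law $\nu_v'$, and then to $v$. The first and last stages have congestion $O(1/d)$. The demand in the middle stage is $\sum_{u,v}D(u,v)\nu_u(w)\nu'_v(w')$, and all its row and column sums equal $s/n$. So this stage can be routed with congestion at most $(s/n)\cg(G)$.
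\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
It suffices to route permutations. Proposition~\ref{prop:partial} leaves an admissible demand of total size $O(\eta n)$. By Lemma~\ref{lem:rest}, whp.
$$d\cdot\cg(\G)\le2r+1+O(1+\eta L).$$
We have $\eta L=O(1)$ if $d$ is fixed. If $d\to\infty$, then $1+\eta L=o(L)$. Both bounds now follow from~\eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Shorten the walks of Proposition~\ref{prop:partial} to paths. Independently for each $u$, choose a path with probability equal to its weight, and choose no path with the remaining probability. In expectation, $O(n/\ell)$ vertices receive no path.

Condition on the path of $u$, and consider an arc on it. The number of other chosen paths through this arc is a sum of independent indicators with mean at most $(2r+1)/d$. By Chernoff's bound, it exceeds $(2r+1)/d+\ell^{2/3}$ with probability at most $\exp(-\Omega(\ell^{1/3}))$. Discard all paths that contain an arc used more than $(2r+1)/d+\ell^{2/3}+1$ times. In expectation this removes $o(n/\ell)$ paths, so for some outcome only $O(n/\ell)$ pairs are unserved.

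By Lemma~\ref{lem:rest}, these pairs have a routing of congestion $O(1)$, which we may take to use only paths. As in~\cite{RT}, choose one path per pair independently according to this routing. By Chernoff's bound, with positive probability every arc lies on $O(\ell/\ln\ell)$ of these additional paths. Together with~\eqref{eq:r}, this proves the claim.
\end{proof}

\section{Lower bounds: proofs of Theorems~\ref{thm:main} and~\ref{thm:obl}}

\subsection{The volume bound}\label{sec:volume}

We use the following observation twice. Let $T$ be a non-negative integer random variable defined on an event $\mathcal A$, and let $j_0>0$. Suppose that $\prob(\mathcal A\cap\{T\le j\})\le Kb^{j-j_0}$ for all integers $j\ge0$. Then
\begin{equation}\label{eq:tail}
\ex(T\mathbf1_{\mathcal A})\ge\sum_{0\le j<j_0}\big(\prob(\mathcal A)-Kb^{j-j_0}\big)\ge j_0\prob(\mathcal A)-2K.
\end{equation}
In a graph of maximum degree at most $d$, at most $3b^j$ vertices lie within distance $j$ of a given vertex. By~\eqref{eq:tail}, the mean distance is therefore at least $L-6$, and~\eqref{eq:volume} gives $d\cdot\cg(G,D_0)\ge L-6$. This proves the lower bound in the second assertion of Theorem~\ref{thm:main}.

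\subsection{Distant pairs}

Let $d$ be fixed. We construct an admissible demand of almost full size that is supported on distant pairs. The exploration below follows the approach of Bollob\'as and Fernandez de la Vega~\cite{BF} to the diameter. By~\eqref{eq:simple}, we may work with an unconditioned configuration.

Let $s$ be the largest integer with $(db^s)^2\le N\ell/20$, so that $2s=L+\log_b\ell+O(1)$. Put
$$f=db^s,\qquad t=d(1+b+\dots+b^{s-1})\le f,\qquad p=e^{-ft/N}\ge n^{-1/20}.$$
Two vertices are \emph{far} if their distance exceeds $2s$.

\begin{lemma}\label{lem:far}
For distinct vertices $u,v,v'$,
\begin{align*}
\prob(v\text{ is far from }u)&\ge(1-O(n^{-1/3}))\,p,\\
\prob(v\text{ and }v'\text{ are far from }u)&\le(1+O(n^{-1/7}))\,p^2.
\end{align*}
\end{lemma}

\begin{proof}
We explore from a set $S$ of one or two vertices in stages $j=0,\dots,s-1$. In stage $j$ we take the unpaired clones at distance $j$ from $S$ one at a time, in a fixed order, and \emph{draw} their partners. There are at most $|S|t$ draws. At the end, at most $|S|f$ clones of discovered vertices are unpaired.

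A draw is a \emph{collision} if the partner belongs to a vertex that was already discovered. This has conditional probability $O(f/n)$. Let $\chi_j$ be the number of collisions in stage $j$, and put $\Delta=\sum_j\chi_jb^{-j}$. Then $\ex\Delta=O(sf/n)=n^{-1/2+o(1)}$. Call the exploration \emph{full} if $\Delta\le n^{-1/4}$. This fails with probability at most $n^{-1/4+o(1)}$.

Suppose that stage $j$ starts with $g_j$ unpaired clones on discovered vertices. Then it discovers at least $g_j-2\chi_j$ vertices, and $g_{j+1}\ge b(g_j-2\chi_j)-\chi_j$. Hence $g_j\ge b^j(|S|d-3\Delta)$. So a full exploration makes at least $(1-O(n^{-1/4}))|S|t$ draws and leaves at least $(1-O(n^{-1/4}))|S|f$ unpaired clones.

Now explore from $u$. Let $B$ be the set of discovered vertices, and let $F$ be the set of their unpaired clones. Then $v$ is far from $u$ if and only if $v\notin B$ and the exploration from $v$ draws no clone of $F$. By symmetry, $\prob(v\in B)=O(f/n)$. As long as $F$ has not been hit, each draw hits it with conditional probability between $|F|/N$ and $f/(N-6t)$. Thus the first probability is at least
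$$(1-O(f/n))\Big(1-\frac f{N-6t}\Big)^t=(1-O(n^{-1/3}))\,p.$$
For the second, explore from $\{v,v'\}$ instead of $v$, and bound separately the event that one of the two explorations is not full. This gives the upper bound
$$\exp\big(-(1-O(n^{-1/4}))\,2ft/N\big)+n^{-1/4+o(1)}=(1+O(n^{-1/7}))\,p^2,$$
where we used $p^2\ge n^{-1/10}$.
\end{proof}

Let $\delta(u)$ be the number of vertices far from $u$, and let $M=np$. Lemma~\ref{lem:far} gives $\ex\delta(u)\ge(1-O(n^{-1/3}))M$ and $\ex\delta(u)^2\le(1+O(n^{-1/7}))M^2$. Hence
$$\ex(\delta(u)-M)^2=O(n^{-1/7}M^2).$$
Set $D(u,v)=1/\max\{\delta(u),\delta(v)\}$ if $u$ and $v$ are far, and $D(u,v)=0$ otherwise. This demand is admissible. Since $1/z\ge(2M-z)/M^2$ for $z>0$, its total size is at least
$$\frac1M\sum_u\delta(u)\Big(1-\frac{2|\delta(u)-M|}M\Big).$$
By the Cauchy--Schwarz inequality, the expectation of this sum is at least $(1-O(n^{-1/14}))n$. The total size never exceeds $n$, so by Markov's inequality it is whp.\ at least $(1-1/\ell)n$. Now~\eqref{eq:volume} yields whp.
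$$d\cdot\cg(\G)\ge(1-1/\ell)\,2s=L+\log_b\ell-O(1).$$
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Oblivious routing}

We finally prove Theorem~\ref{thm:obl}. Here $3\le d\le n$ are arbitrary, so $L\ge1$. Fix an oblivious routing that guarantees congestion $C$. Put $\tau=L^2/n$ and $j_0=\log_b(1/\tau)=L-2\log_bL$. We may assume that $dC\le2L$ and $j_0>0$, since otherwise there is nothing to prove.

Let $f_{uv}(a)$ be the probability that the path from $u$ to $v$ uses the arc $a$. Then $\sum_{u,v}D(u,v)f_{uv}(a)\le C$ for every admissible $D$. By linear programming duality, there are numbers $y_a(u),z_a(v)\ge0$ with
\begin{equation}\label{eq:dual}
f_{uv}(a)\le y_a(u)+z_a(v)\qquad\text{and}\qquad\sum_uy_a(u)+\sum_vz_a(v)\le C.
\end{equation}
Put $Y(u)=\sum_ay_a(u)$ and $Z(v)=\sum_az_a(v)$. Summing over the arcs gives
\begin{equation}\label{eq:YZ}
\frac1n\sum_uY(u)+\frac1n\sum_vZ(v)\le dC.
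\end{equation}
We show that the first average is at least $j_0-27$. Reversing all paths gives the same bound for the second, and the theorem then follows from~\eqref{eq:YZ}.

Let $S_u$ consist of $u$ and the heads of all arcs $a$ with $y_a(u)\ge\tau$. Then $|S_u|\le1+Y(u)/\tau$, so by~\eqref{eq:YZ}
\begin{equation}\label{eq:Su}
\frac1n\sum_u|S_u|\le1+\frac{2n}L\le\frac{3n}L.
\end{equation}
Fix $u$, choose $v$ uniformly at random, and sample the path from $u$ to $v$. By~\eqref{eq:dual}, it uses a given arc $a$ with probability at most $y_a(u)+C/n$. On the event $\mathcal A=\{v\notin S_u\}$, let $T$ be the position of the first arc whose head lies outside $S_u$. The first $T$ arcs are distinct and have their tails in $S_u$. Hence
$$\ex(T\mathbf1_{\mathcal A})\le Y(u)+d|S_u|\frac Cn\le Y(u)+\frac{2L|S_u|}n.$$

The $T$th arc satisfies $y_a(u)<\tau$, and any given arc with this property is used with probability at most $\tau+C/n\le2\tau$. At most $3db^{j-1}\le\frac92b^j$ arcs can occur among the first $j$ arcs of a path from $u$. Therefore
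$$\prob(\mathcal A\cap\{T\le j\})\le9\tau b^j=9b^{j-j_0},$$
and~\eqref{eq:tail} gives $\ex(T\mathbf1_{\mathcal A})\ge j_0(1-|S_u|/n)-18$. Comparing the two estimates and using $j_0\le L$, we obtain
$$Y(u)\ge j_0-18-\frac{3L|S_u|}n.$$
By~\eqref{eq:Su}, the average of the right-hand side over $u$ is at least $j_0-27$, as required.\qed

\end{document}
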